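\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\Ndom}[1]{\mathbb{N}^{#1}_{\operatorname{dom}}}
\newcommand{\oo}{\otimes}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\tilde{\mathbf{R}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
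\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Syzygies of determinantal thickenings and Casimir operators]{Syzygies of determinantal thickenings and Casimir operators for the general linear Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D02, 14M12, 17B10}
\keywords{Determinantal thickenings, linear strands, BGG correspondence, Kac modules, Casimir operators}

\begin{abstract}
Let $S$ be the coordinate ring of the space of complex $m\times n$ matrices, and let $I\subseteq S$ be an ideal preserved by $\GL_m\times\GL_n$. Raicu and Weyman showed that the BGG correspondence turns each linear strand of the minimal resolution of $I$ into a finite length $\gl(m|n)$-module, whose composition factors are indexed by partitions. We give a short proof of their theorem, in its full generality, which uses neither the theory of primitive vectors nor Kazhdan--Lusztig theory. The quadratic Casimir operator produces the action, and the higher Casimir operators identify the possible composition factors.
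\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix positive integers $m\geq n$, and let $S=\CC[x_{i,j}]$ be the polynomial ring on the entries of a generic $m\times n$ matrix, with its natural action of $\GL=\GL_m(\CC)\times\GL_n(\CC)$. Cauchy's formula \cite[Corollary~2.3.3]{weyman} reads
\begin{equation}\label{eq:Cauchy}
S=\bigoplus_{\lambda}\Sch_{\lambda}\CC^m\oo\Sch_{\lambda}\CC^n,
\end{equation}
where $\lambda$ runs over the partitions with at most $n$ parts and $\Sch_{\lambda}$ is a \defi{Schur functor}. The two factors of each summand are labelled by the same partition, and this feature passes to every $\GL$-invariant ideal $I\subseteq S$. It is responsible for a symmetry of the syzygies of $I$ which is larger than $\GL$. The purpose of this note is to give an elementary proof of the following result of Raicu and Weyman \cite[Theorem~3.1]{RW} (the full statement, which concerns modules and includes the form of the composition factors, is Theorem~\ref{thm:main} below).

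\begin{theorem*}
Let $I\subseteq S$ be a $\GL$-invariant ideal. For each linear strand in the minimal free resolution of $I$, the corresponding module over the exterior algebra is a representation of finite length of the Lie superalgebra $\gl(m|n)$.
\end{theorem*}

The case of determinantal ideals goes back to Pragacz and Weyman \cite{PW}. It was reproved by Sam \cite{sam} using Schur complexes, and by Sam and Snowden \cite{SS} using the cohomology of super Grassmannians. The only proof of the general case that we know of is the one in \cite{RW}, on which Huang \cite{huang} builds to determine the multiplicities of the composition factors. It begins by viewing the terms of the BGG complex as sums of Kac modules, and then relies on two facts about such modules. To see that the differentials are $\gl(m|n)$-linear, it combines Pieri's rule with the primitivity of certain weight vectors, in the setting of \cite{SZ}. To describe the composition factors, it appeals to the solution by Serganova \cite{serganova} and Brundan \cite{brundan} of the Kazhdan--Lusztig problem for $\gl(m|n)$, in the combinatorial form provided by \cite{SZJ}.

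We keep the first step of \cite{RW}, and deduce everything else from one observation: the Casimir operators $z_1,z_2,\dots$ annihilate the Kac module attached to a pair of partitions precisely when the two partitions are equal. The ``if'' part, for $z_2$ alone, forces the differentials to be $\gl(m|n)$-linear. Since an operator that kills a module also kills its subquotients, the ``only if'' part then gives the composition factors. Besides basic facts on polynomial representations of general linear groups, the argument needs only the Poincar\'e--Birkhoff--Witt (PBW) theorem.

The tools themselves are classical. Testing for primitive vectors with the quadratic Casimir operator is a standard device of highest weight theory, and the observation above is an instance of the description of central characters for $\gl(m|n)$ (see \cite{kac}, \cite[Chapter~2]{CW}). The eigenvalue formula from which we derive it is due to Perelomov and Popov \cite{PP} for general linear Lie algebras, and its super version is found in \cite{JG,bincer,scheunert} (see \cite{EKK} for a recent treatment). We include the short proof, so that no result on the structure of Kac modules is assumed. Our contribution is to show that these tools suffice for the theorem.

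Section~\ref{sec:prelim} fixes the notation for the BGG complex and for Kac modules, and computes the eigenvalues of the Casimir operators. Section~\ref{sec:main} contains the precise statement of the theorem and its proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{The BGG complex}\label{subsec:BGG}

Our notation follows \cite{RW}. Let $V_0,V_1$ be vector spaces of dimensions $m,n$, with duals $W_0,W_1$, and set $V=V_0\oo V_1$ and $W=W_0\oo W_1$. Bases of $V_0$ and $V_1$ give rise to dual bases $x_{i,j}$ of $V$ and $e_{i,j}$ of $W$. We put $S=\Sym(V)$ and $E=\bigwedge W$.

Given a finitely generated graded $S$-module $M$, let $\R(M)$ be the complex of free $E$-modules with terms $E\oo M_t^{\vee}$ and differentials
\begin{equation}\label{eq:differential}
\partial_t:E\oo M_t^{\vee}\lra E\oo M_{t-1}^{\vee},\qquad \partial_t(e\oo\phi)=\sum_{i,j}e\,e_{i,j}\oo x_{i,j}\phi,
\end{equation}
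where $x_{i,j}$ acts by the transpose of multiplication. Place $W$ in degree $1$ and $M_t^{\vee}$ in degree $t$. Then $\R(M)$ is dual to the Koszul complex of $M$, so that
\[H_t(\R(M))_{s+t}\simeq\Tor_s^S(\CC,M)_{s+t}^{\vee}.\]
Under the BGG correspondence, $H_t(\R(M))$ is the $E$-module that represents the $t$-th \defi{linear strand} of the minimal resolution of $M$ (see \cite[Chapter~7]{eisenbud}).

\subsection{Kac modules}\label{subsec:Kac}

Let $\g=\gl(m|n)$ be the Lie superalgebra of endomorphisms of $V_0\oplus W_1$, with $V_0$ even and $W_1$ odd. We number the basis vectors of $V_0$ by $1,\dots,m$, and those of $W_1$ by $m+1,\dots,m+n$. We write $\bar a\in\{0,1\}$ for the parity of the $a$-th vector, and $\sigma_a=(-1)^{\bar a}$. The matrix units $T_{a,b}$ satisfy
\[ [T_{a,b},T_{c,d}]=\delta_{b,c}T_{a,d}-(-1)^{(\bar a+\bar b)(\bar c+\bar d)}\delta_{a,d}T_{c,b}.\]
We have $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_0=\gl(V_0)\oplus\gl(W_1)$, the space $\g_{-1}=\Hom(V_0,W_1)=W$ has basis $e_{i,j}=T_{m+j,i}$, and $\g_1=\Hom(W_1,V_0)$ has basis $y_{i,j}=T_{i,m+j}$. In particular $\U(\g_{-1})=E$.

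Write $\Ndom{r}$ for the set of partitions with at most $r$ parts, and regard $\Ndom{n}$ as a subset of $\Ndom{m}$ by appending zeros. For $\alpha\in\Ndom{m}$ and $\beta\in\Ndom{n}$, consider the irreducible $\g_0$-module
\[N_{\alpha,\beta}=\Sch_{\alpha}W_0\oo\Sch_{\beta}W_1.\]
A finite direct sum of such modules is called \defi{polynomial}, and it is called \defi{symmetric} if $\alpha=\beta$ in each summand. Tensor products and subquotients of polynomial modules are polynomial.

Given a polynomial module $N$, we extend it to $\p=\g_0\oplus\g_1$ by letting $\g_1$ act as zero, and define
\[\K(N)=\U(\g)\oo_{\U(\p)}N=E\oo N,\]
the second equality being PBW. As a $\g_0$-module, $\K(N)$ is polynomial. We grade it by the eigenvalues of $\id_{W_1}\in\g_0$, and take the parity to be the degree modulo $2$. Thus submodules are graded, $\g_{-1}$ raises degrees by one, and $\g_1$ lowers them by one. The universal property of induction says:
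\begin{equation}\label{eq:Frobenius}
\parbox{0.85\textwidth}{if $X$ is a $\g$-module and $f:N\to X$ is a $\g_0$-linear map whose image is killed by $\g_1$, then $e\oo v\mapsto e\cdot f(v)$ is a $\g$-linear map $\K(N)\to X$.}
\end{equation}
We refer to $\K_{\alpha,\beta}=\K(N_{\alpha,\beta})$ as a \defi{Kac module}. It is generated by its lowest degree component $1\oo N_{\alpha,\beta}$, which is $\g_0$-irreducible. All proper submodules therefore lie in higher degrees, and $\K_{\alpha,\beta}$ has exactly one simple quotient. For $\lambda\in\Ndom{n}$, the simple quotient of $\K_{\lambda,\lambda}$ is denoted by $\LL_{\lambda}$.

\subsection{Casimir operators}\label{subsec:Casimir}

Define elements of $\U(\g)$ for $k\geq0$ by
\begin{equation}\label{eq:powers}
T^{(0)}_{a,b}=\sigma_a\delta_{a,b},\qquad T^{(k+1)}_{a,b}=\sum_c\sigma_cT_{a,c}T^{(k)}_{c,b},\qquad z_k=\sum_aT^{(k)}_{a,a}.
\end{equation}
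The $z_k$ are the \defi{Casimir operators}, also known as \defi{Gelfand invariants}. Note that $z_0=m-n$ and $T^{(1)}_{a,b}=T_{a,b}$. The next lemma is the Perelomov--Popov formula, which we prove by the usual recursion.

\begin{lemma}\label{lem:PP}
Each $z_k$ is central in $\U(\g)$ and acts on $\K_{\alpha,\beta}$ by a scalar $z_k(\alpha,\beta)$. In $\CC[[u^{-1}]]$ we have
\begin{equation}\label{eq:PP}
1-\sum_{k\geq0}\frac{z_k(\alpha,\beta)}{u^{k+1}}=\prod_{i=1}^m\frac{u+n+\alpha_i-i}{u+n+\alpha_i-i+1}\cdot\prod_{j=1}^n\frac{u+n+\beta_j-j+1}{u+n+\beta_j-j}.
\end{equation}
\end{lemma}

\begin{proof}
Setting $p=\bar a+\bar b$, we check by induction on $k$ that
\begin{equation}\label{eq:bracket}
[T_{a,b},T^{(k)}_{c,d}]=\delta_{b,c}T^{(k)}_{a,d}-(-1)^{p(\bar c+\bar d)}\delta_{a,d}T^{(k)}_{c,b}.
\end{equation}
For $k=0$ both sides vanish. If we apply the Leibniz rule to $T^{(k+1)}_{c,d}=\sum_r\sigma_rT_{c,r}T^{(k)}_{r,d}$, we obtain the right side of \eqref{eq:bracket} for $k+1$, together with the term
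\[\left(\sigma_b(-1)^{p(\bar c+\bar b)}-\sigma_a(-1)^{p(\bar c+\bar a)}\right)T_{c,b}T^{(k)}_{a,d}.\]
This term is zero, since the ratio of the two signs is $(-1)^{p+p^2}=1$. Taking $c=d$ in \eqref{eq:bracket} and summing over $c$ shows that $z_k$ is central.

Let $v$ be a highest weight vector of $1\oo N_{\alpha,\beta}$. It generates $\K_{\alpha,\beta}$, is killed by $T_{a,c}$ for $a<c$, and has weight
\[w=(-\alpha_m,\dots,-\alpha_1,\beta_1,\dots,\beta_n).\]
By PBW, no weight of $\K_{\alpha,\beta}$ is higher than $w$, and the $w$-weight space is $\CC v$. The coefficients of the series $G_{c,a}=\sum_{k\geq0}T^{(k)}_{c,a}u^{-k-1}$ have the same weight as $T_{c,a}$. Hence $G_{c,a}v=0$ for $c<a$, and $G_{a,a}v=g_av$ for some $g_a\in\CC[[u^{-1}]]$. It follows that the central elements $z_k$ act by scalars, and that the left side of \eqref{eq:PP} is $1-\sum_ag_a$.

For $c>a$, equation \eqref{eq:bracket} gives $T_{a,c}G_{c,a}v=[T_{a,c},G_{c,a}]v=(g_a-\sigma_a\sigma_cg_c)v$. By \eqref{eq:powers} we have $uG_{a,a}=\sigma_a+\sum_c\sigma_cT_{a,c}G_{c,a}$, and applying this to $v$ yields
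\[ug_a=\sigma_a+\sigma_aw_ag_a+\sum_{c>a}(\sigma_cg_a-\sigma_ag_c).\]
With $\ell_a=\sigma_aw_a+\sum_{c>a}\sigma_c$, this says that $(u-\ell_a)g_a=\sigma_a\left(1-\sum_{c>a}g_c\right)$, or equivalently
\[1-\sum_{c\geq a}g_c=\frac{u-\ell_a-\sigma_a}{u-\ell_a}\cdot\Big(1-\sum_{c>a}g_c\Big).\]
Thus $1-\sum_ag_a$ is the product of the fractions $(u-\ell_a-\sigma_a)/(u-\ell_a)$. Substituting $\ell_{m+1-i}=-\alpha_i+i-1-n$ and $\ell_{m+j}=-\beta_j+j-n$ gives \eqref{eq:PP}.
\end{proof}

\section{The Casimir operators control the linear strands}\label{sec:main}

As in \cite{RW}, a finitely generated $\GL$-equivariant graded $S$-module $M$ is said to be \defi{symmetric} if each $M_t$ is a direct sum of representations $\Sch_{\lambda}V_0\oo\Sch_{\lambda}V_1$ with $\lambda\in\Ndom{n}$ and $|\lambda|=t$. By \eqref{eq:Cauchy}, this applies to invariant ideals and to their equivariant quotients. For such $M$ the $\g_0$-modules $M_t^{\vee}$ are symmetric, and we make the terms of $\R(M)$ into $\g$-modules through the identification $E\oo M_t^{\vee}=\K(M_t^{\vee})$. This extends the given actions of $E$ and $\g_0$.

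\begin{theorem}\label{thm:main}
Let $M$ be a symmetric $S$-module. Then $\R(M)$ is a complex of $\g$-modules. For each $t\in\ZZ$, the $\g$-module $H_t(\R(M))$ has finite length, and each of its composition factors is isomorphic to $\LL_{\lambda}$ for some $\lambda\in\Ndom{n}$.
\end{theorem}

We begin by expressing the symmetry condition in terms of Casimir operators.

\begin{lemma}\label{lem:criterion}
We have $z_k(\alpha,\beta)=0$ for all $k\geq1$ if and only if $\alpha=\beta$.
\end{lemma}

\begin{proof}
Recall that $\beta_j=0$ for $n<j\leq m$, and let
\[Q(u)=\prod_{i=1}^m\frac{u+n+\alpha_i-i}{u+n+\beta_i-i}.\]
Since $\prod_{j=n+1}^m\frac{u+n-j}{u+n-j+1}=1-\frac{m-n}{u}$, the right side of \eqref{eq:PP} equals
\[\left(1-\frac{z_0}{u}\right)\cdot\frac{Q(u)}{Q(u+1)}.\]
The $z_k(\alpha,\beta)$ with $k\geq1$ therefore all vanish exactly when $Q(u)=Q(u+1)$. A periodic rational function is constant, so this is equivalent to $Q=1$. The sequences $\alpha_i-i$ and $\beta_i-i$ are strictly decreasing, so $Q=1$ means that $\alpha=\beta$.
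\end{proof}

The $\g$-linearity of the differentials will come from $z_2=\sum_{a,c}\sigma_cT_{a,c}T_{c,a}$. The terms of this sum with $\bar a=\bar c$ belong to $\U(\g_0)$, while the others add up to $\sum_{i,j}(e_{i,j}y_{i,j}-y_{i,j}e_{i,j})$. Since $y_{i,j}e_{i,j}+e_{i,j}y_{i,j}\in\g_0$, we can write
\begin{equation}\label{eq:z2}
z_2=C+2\sum_{i,j}e_{i,j}y_{i,j}\qquad\text{with }C\in\U(\g_0).
\end{equation}

\begin{lemma}\label{lem:killed}
Let $N$ and $N'$ be symmetric $\g_0$-modules. The image of any $\g_0$-linear map $f:N'\to W\oo N\subseteq\K(N)$ is killed by $\g_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:criterion}, $z_2$ annihilates both $\K(N)$ and $\K(N')$. On $1\oo N'$ the $y_{i,j}$ act as zero, so \eqref{eq:z2} shows that $C$ annihilates $N'$, and hence also $f(N')$. Let $v\in f(N')$. As $v\in W\oo N$, we have $y_{i,j}v=1\oo v_{i,j}$ for some $v_{i,j}\in N$, and
\[0=z_2v-Cv=2\sum_{i,j}e_{i,j}\oo v_{i,j}.\]
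The $e_{i,j}$ are linearly independent, so every $v_{i,j}$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The restriction of $\partial_t$ to $1\oo M_t^{\vee}$ is the map $M_t^{\vee}\to W\oo M_{t-1}^{\vee}$ dual to the multiplication $V\oo M_{t-1}\to M_t$. It is $\g_0$-linear, so by Lemma~\ref{lem:killed} its image is killed by $\g_1$. Comparing \eqref{eq:differential} with \eqref{eq:Frobenius}, we conclude that $\partial_t$ is $\g$-linear. Consequently $H_t(\R(M))$ is a subquotient of the $\g$-module $\K(M_t^{\vee})$. It is finite dimensional, and so it has finite length.

Let $L$ be one of its composition factors. Being a subquotient of $\K(M_t^{\vee})$, the module $L$ is polynomial over $\g_0$, and by Lemma~\ref{lem:criterion} it is annihilated by $z_k$ for all $k\geq1$. The non-zero component of $L$ of lowest degree is killed by $\g_1$ and contains a copy of some $N_{\alpha,\beta}$. By \eqref{eq:Frobenius} we get a non-zero map $\K_{\alpha,\beta}\to L$, which is onto since $L$ is simple. Then $z_k$ acts on $L$ by the scalar $z_k(\alpha,\beta)$, so these scalars vanish for $k\geq1$. Lemma~\ref{lem:criterion} gives $\alpha=\beta$, that is, $L\simeq\LL_{\beta}$ with $\beta\in\Ndom{n}$.
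\end{proof}

\begin{example}
Let $m=n=2$ and let $I$ be the ideal generated by the variables. The term $\K_{(1),(1)}$ of $\R(I)$ has degree two component
\[W\oo W=N_{(2),(2)}\oplus N_{(1,1),(1,1)}\oplus N_{(2),(1,1)}\oplus N_{(1,1),(2)}.\]
By \eqref{eq:PP} and \eqref{eq:z2}, the operator $C$ acts on the four summands by $0$, $0$, $4$ and $-4$. The first two summands form $\partial_2(1\oo I_2^{\vee})=\Sym^2W$ and are killed by $\g_1$. The last two are not killed by $\g_1$, since $\sum e_{i,j}y_{i,j}$ acts on them by $-2$ and $2$. They form $H_1(\R(I))_2=\bigwedge^2W$, which is dual to the space of Koszul relations among the four variables.
\end{example}

\end{document}
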